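# Milnor–Moore categories are the $\mathbb Q$-linear ones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ardizzoni and Menini proved that being a Milnor–Moore category lifts along suitable monoidal functors. They also proved that, in such a category, the primitive functor has monadic length at most two and its monadic decomposition recovers Lie algebras. We give short, self-contained proofs of stronger statements. An averaging argument shows that, under their standing hypotheses, a category is Milnor–Moore exactly when it is $\mathbb Q$-linear. The lifting theorem follows at once, for any conservative additive functor. A formal argument gives the decomposition theorem and shows that the length is one.

## 1. Introduction

Call a monoidal category $\mathcal M$ *admissible* if it is abelian, has countable coproducts, and all functors $X\otimes-$ and $-\otimes X$ are exact and preserve countable coproducts. No braiding on $\mathcal M$ is assumed. Instead, each Lie algebra or bialgebra carries its own involutive Yang–Baxter operator.

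Following Ardizzoni and Menini [AM], an admissible category is an *MM-category* if every Lie algebra maps isomorphically onto the primitives of its enveloping bialgebra. The result they call central is the following.

**Theorem 1** ([AM, Theorem 8.4]). *Let $\mathcal M$ be admissible and let $\mathcal N$ be an MM-category. If there is a conservative exact monoidal functor $F:\mathcal M\to\mathcal N$ preserving countable coproducts, then $\mathcal M$ is an MM-category.*

Their other main result is the decomposition theorem [AM, Theorem 7.1], which we state in full as Theorem 3 in §4.

### Previous proofs

The proof of Theorem 1 in [AM] develops a theory of "commutation data" between adjunctions and uses results on coequalizers of braided algebras. Its applications also need a first MM-category. This is the category of vector spaces in characteristic zero, by a result of Kharchenko [Kh, Lemma 6.2].

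For vector spaces, the bound two on the monadic length is due to Ardizzoni, Gómez-Torrecillas and Menini [AGM]. Ardizzoni, Goyvaerts and Menini [AGoM] treat restricted Lie algebras. They shorten the final equivalence using a lemma of Berger, but take the length bound as input and ask whether it is sharp. I know of no later simplification of the general theorems.

### What is new

Call $\mathcal M$ *$\mathbb Q$-linear* if $n\cdot\mathrm{id}_X$ is invertible for every object $X$ and every $n\ge1$.

**Theorem 2.** *An admissible category is an MM-category if and only if it is $\mathbb Q$-linear.*

**Proof of Theorem 1 from Theorem 2.** The category $\mathcal N$ is $\mathbb Q$-linear and $F$ is additive, so $F(n\cdot\mathrm{id}_X)=n\cdot\mathrm{id}_{FX}$ is invertible. Since $F$ is conservative, $n\cdot\mathrm{id}_X$ is invertible. Thus $\mathcal M$ is $\mathbb Q$-linear, hence an MM-category. ∎

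So $F$ need only be additive and conservative. Theorem 2 also replaces the appeal to [Kh] and gives all the examples of MM-categories in [AM, §9] directly. In characteristic zero it covers modules over every quasi-bialgebra and comodules over every dual quasi-bialgebra, whereas [AM] requires a twist of an ordinary bialgebra.

Theorem 2 is proved in §3. In §4 we prove the decomposition theorem and improve the length from at most two to exactly one, for $\mathcal M\ne0$. To my knowledge, Theorem 2 and this improvement are new.

### Sources of the method

Lemma 4 below is a form of the Poincaré–Birkhoff–Witt theorem. That theorem is known over $\mathbb Q$-algebras [Co] and in $\mathbb Q$-linear symmetric tensor categories [DM; CG, Appendix A]. Deriving it from the Coxeter presentation of $S_n$ is the idea of Witt and Lazard; see the appendix of [La]. We apply their idea to affine maps of Hom-spaces. This avoids elements, filtrations and any exactness assumption on colimits. Using the eigenvalues of $m\Delta$ to isolate primitives is also classical; see [Pa].

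No result of [AM] is used. Beyond elementary category theory, we use the Coxeter presentation of $S_n$ and one standard fact about monads, stated in §4.

## 2. Definitions

Throughout, $\mathcal M$ is admissible. We suppress associativity and unit constraints and write $V^n=V^{\otimes n}$. For a morphism $c$ or $b$ with domain $V^2$, the symbols $c_i$ and $b_i$ denote that morphism applied to factors $i,i+1$ of a tensor power.

A *symmetric object* is a pair $(V,c)$ with $c:V^2\to V^2$, $c^2=1$ and $c_1c_2c_1=c_2c_1c_2$. The $c_i$ define an action of $S_n$ on $V^n$. Let $c_{k,l}:V^k\otimes V^l\to V^l\otimes V^k$ be the block transposition. A morphism $f:V^k\to V^l$ is *compatible* with $c$ if $c_{l,1}(f\otimes1)=(1\otimes f)c_{k,1}$.

A *Lie algebra* is a symmetric object $L$ with a compatible bracket $b:L^2\to L$ such that
$$bc=-b,\qquad b\,b_2(1+c_2c_1+c_1c_2)=0.$$
Since $c^2=1$, compatibility of $b$ has the three equivalent forms
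$$b_2c_1c_2=c_1b_1,\qquad b_1c_2c_1=c_1b_2,\qquad b_1c_2=c_1b_2c_1. \tag{1}$$
By (1) and skew-symmetry, the Jacobi identity becomes
$$b\,(b_1-b_2+b_2c_1)=0. \tag{2}$$

A *bialgebra* is a symmetric object $A$ with compatible product $m$, unit $u$, coproduct $\Delta$ and counit, satisfying the usual axioms with $c$ in place of the flip.

Morphisms preserve all structure, including $c$. We write $\mathcal B$, $\mathcal L$, $\mathcal A$ for the categories of symmetric objects, Lie algebras and bialgebras. In [AM] they are $\mathrm{Br}^s_{\mathcal M}$, $\mathrm{BrLie}^s_{\mathcal M}$, $\mathrm{BrBialg}^s_{\mathcal M}$. Let $H:\mathcal L\to\mathcal B$ forget the bracket.

The theorems concern three constructions.

* The *primitives* of a bialgebra $A$ are $PA=\ker\delta$, where $\delta=\Delta-1\otimes u-u\otimes1$. With the bracket $m(1-c)$ they form a Lie algebra $RA$, so $P=HR$.
* The *tensor bialgebra* is $TV=\bigoplus_{n\ge0}V^n$, with inclusions $\alpha_n$, concatenation product, and $V$ primitive.
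* The *enveloping bialgebra* $UL$ is the quotient of $TL$ by the ideal generated by $\rho=\alpha_2(1-c)-\alpha_1b:L^2\to TL$. We write $p:TL\to UL$ for the projection and $p_n=p\alpha_n$.

There are adjunctions $T\dashv P$ and $U\dashv R$; the routine verification is in the Appendix. Let $\eta$ and $\varepsilon$ be the unit and counit of $U\dashv R$. The map $\eta_L$ is induced by $p_1$. By definition, $\mathcal M$ is an MM-category if $\eta$ is invertible, that is, if $p_1$ is a kernel of $\delta$ for every $L$. An adjunction is *idempotent* if its unit is invertible on the image of the right adjoint.

As an object, $UL$ is the cokernel of the map $TL\otimes L^2\otimes TL\to TL$ given by $\rho$ and multiplication. Tensor products preserve countable coproducts. Hence morphisms $q:UL\to X$ in $\mathcal M$ correspond, via $q_n=qp_n$, to families $q_n:L^n\to X$ satisfying
$$q_n(1-c_i)=q_{n-1}b_i\qquad(1\le i<n). \tag{3}$$
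Since $\Delta$ is multiplicative and $p_1$ is primitive,
$$\Delta p_n=\sum_{S\subseteq\{1,\dots,n\}}(p_{|S|}\otimes p_{n-|S|})\,w_S. \tag{4}$$
Here $w_S\in S_n$ moves the factors in $S$ to the front, keeping the order within $S$ and within its complement.

## 3. Proof of Theorem 2

### 3.1. A $\mathbb Q$-linear category is Milnor–Moore

Let $\mathcal M$ be $\mathbb Q$-linear and let $L$ be a Lie algebra. Let $e_n=\frac1{n!}\sum_{w\in S_n}w$ be the symmetrizer of $L^n$.

**Lemma 4.** *For any morphisms $g_n:L^n\to X$, $n\ge0$, there is a unique $q:UL\to X$ with $qp_ne_n=g_ne_n$ for all $n$.*

*Proof.* We solve (3) by induction on $n$. Necessarily $q_0=g_0$ and $q_1=g_1$. Let $n\ge2$ and suppose (3) holds in lower degrees. In degree $n$, it says that $q_n$ is a common fixed point of the affine maps
$$\sigma_i(f)=fc_i+q_{n-1}b_i\qquad(1\le i<n)$$
of the $\mathbb Q$-vector space $\mathrm{Hom}(L^n,X)$. We check that these maps satisfy the Coxeter relations of $S_n$.

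First, $\sigma_i^2(f)=f+q_{n-1}(b_ic_i+b_i)=f$.

Second, for $j\ge i+2$, the induction hypothesis gives
$$\begin{aligned}
\sigma_j\sigma_i(f)-\sigma_i\sigma_j(f)
&=q_{n-1}(1-c_i)b_j-q_{n-1}(1-c_{j-1})b_i\\
&=q_{n-2}(b_ib_j-b_{j-1}b_i)=0.
\end{aligned}$$

Third, writing $1,2$ for the indices $i,i+1$, we have
$$\begin{aligned}
\sigma_1\sigma_2\sigma_1(f)&=fc_1c_2c_1+q_{n-1}(b_1c_2c_1+b_2c_1+b_1),\\
\sigma_2\sigma_1\sigma_2(f)&=fc_2c_1c_2+q_{n-1}(b_2c_1c_2+b_1c_2+b_2).
\end{aligned}$$
By (1), the induction hypothesis and (2), the difference is
$$q_{n-1}(1-c_1)(b_1-b_2+b_2c_1)=q_{n-2}\,b_1(b_1-b_2+b_2c_1)=0.$$

So the $\sigma_i$ generate a finite group of affine maps, and the barycentre $f$ of any orbit is a fixed point. The fixed points are then the maps $f+k$ with $kc_i=k$ for all $i$, that is, with $k=ke_n$. Exactly one of them satisfies $q_ne_n=g_ne_n$, namely $q_n=f+(g_n-f)e_n$. ∎

The sum (4) has $2^n$ terms, and $w_Se_n=e_n$. Since $m\delta=m\Delta-2$, we get
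$$m\delta\,p_ne_n=(2^n-2)\,p_ne_n.$$
The scalar is invertible for $n\ne1$. By Lemma 4, define $r:UL\to L$ and $h:UL\to UL$ by $rp_1=\mathrm{id}_L$, $hp_1=0$ and
$$rp_ne_n=0,\qquad hp_ne_n=(2^n-2)^{-1}p_ne_n\qquad(n\ne1).$$
Then
$$\mathrm{id}_{UL}=p_1r+hm\delta,$$
because the two sides agree on every $p_ne_n$. So any morphism $x$ with $\delta x=0$ factors as $x=p_1rx$. Also $\delta p_1=0$, and $p_1$ is monic because $rp_1=\mathrm{id}_L$. Hence $p_1$ is a kernel of $\delta$. ∎

### 3.2. A Milnor–Moore category is $\mathbb Q$-linear

It suffices that $\eta$ be invertible at the single Lie algebra $I=(\mathbf 1,\ c=\mathrm{id},\ b=0)$. Here $\rho=0$, so $UI=\bigoplus_n\mathbf 1$, with inclusions $p_n$.

Let $\ell$ be a prime, and let $j:K\to\mathbf 1$ be the kernel of $\ell\cdot\mathrm{id}_{\mathbf 1}$. By (4),
$$\delta p_\ell j=\sum_{0<k<\ell}\binom{\ell}{k}(p_k\otimes p_{\ell-k})\,j=0.$$
So $p_\ell j$ factors through $p_1$. Projecting onto the summand of degree $\ell$ gives $j=0$.

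By exactness of the tensor product, $\ell\cdot\mathrm{id}_X=(\ell\cdot\mathrm{id}_{\mathbf 1})\otimes X$ is monic for every $X$. On the cokernel of $\ell\cdot\mathrm{id}_X$, multiplication by $\ell$ is therefore both monic and zero. So this cokernel vanishes and $\ell\cdot\mathrm{id}_X$ is invertible. ∎

This proves Theorems 1 and 2.

**Remark 5.** *If $U\dashv R$ is idempotent, then $\mathcal M$ is already $\mathbb Q$-linear.* Indeed, $mc=m$ on $UI$, so $RUI$ has zero bracket. The inclusion and projection in degree one make $I$ a retract of $RUI$ in $\mathcal L$. Hence $\eta_I$ is a retract of the isomorphism $\eta_{RUI}$, and §3.2 applies.

**Remark 6.** Under the original hypotheses of Theorem 1, one can also avoid Lemma 4. If $L$ is a Lie algebra, so is $FL$. Formula (3) presents $UL$ as the cokernel of a map, built from $c$ and $b$, between countable coproducts of powers of $L$. Hence $F(UL)\cong U(FL)$, with $Fp_n$ corresponding to $p_n$. By (4), $F\delta$ corresponds to $\delta$. Since $F$ preserves kernels, $F\eta_L$ is identified with the isomorphism $\eta_{FL}$, so $\eta_L$ is invertible. This is the transport idea of [AM] without commutation data. Unlike Theorem 2, it does not supply a first example.

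## 4. The monadic decomposition

Put $\mathcal B_0=\mathcal B$, $T_0=T$ and $P_0=P$. Given $T_n\dashv P_n$ with unit $\eta^{(n)}$ and counit $\varepsilon^{(n)}$, define:

* $\mathcal B_{n+1}$, the category of algebras of the monad $P_nT_n$, with its faithful and conservative forgetful functor $G_{n+1}:\mathcal B_{n+1}\to\mathcal B_n$;
* the comparison functor $P_{n+1}A=(P_nA,\,P_n\varepsilon^{(n)}_A)$, and its left adjoint $T_{n+1}$ if there is one;
* $\pi_{n+1}:T_nG_{n+1}\to T_{n+1}$, the transpose of $G_{n+1}\eta^{(n+1)}$.

The *monadic length* of $P$ is the least $n$ for which $T_n$ is fully faithful, that is, for which $\eta^{(n)}$ is invertible. Everything in the next statement except (f) is [AM, Theorem 7.1].

**Theorem 3.** *Let $\mathcal M$ be admissible. Then all $T_n$ exist. There are a functor $\Lambda:\mathcal B_2\to\mathcal L$ and a natural transformation $\chi:U\Lambda\to T_1G_2$ with*
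$$\Lambda P_2=R,\qquad H\Lambda=G_1G_2,\qquad \chi\circ p\Lambda=\pi_1G_2.$$
*If $\eta\Lambda$ is invertible, for instance if $\mathcal M$ is an MM-category, then:*

* **(a)** *$U\dashv R$ is idempotent.*
* **(b)** *$T_1\dashv P_1$ is idempotent. One can take $T_2=T_1G_2$ and $\pi_2=\mathrm{id}$, and $\eta^{(2)}$ is invertible.*
* **(c)** *$P$ has monadic length at most two.*
* **(d)** *$\chi$ is invertible and $R\chi\circ\eta\Lambda=\Lambda\eta^{(2)}$. In the language of [AM], $(\mathrm{Id},\Lambda)$ is a commutation datum with canonical transformation $\chi$.*
* **(e)** *$P_2U\dashv\Lambda$, with unit $\eta$ and invertible counit $\kappa=(\eta^{(2)})^{-1}\circ P_2\chi$. Thus $\Lambda$ is fully faithful, and it is an equivalence exactly when $\eta$ is invertible. In that case it identifies $T_2\dashv P_2$ with $U\dashv R$.*
* **(f)** *In fact $\eta$ is invertible, $T_1$ is fully faithful, and $\mathcal B_2\cong\mathcal B_1\simeq\mathcal L$. The length is exactly one unless $\mathcal M=0$.*

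The simplification comes from defining $\Lambda$ already on $\mathcal B_1$. Only (f) uses §3.

### Step 1. The tower exists

We use the following standard fact [Be, proof of Theorem 1]: if the domain of a right adjoint has coequalizers of reflexive pairs, then its comparison functor has a left adjoint.

Let $f,g:A\to B$ be morphisms in $\mathcal A$ with a common section, and let $q:B\to C$ be their coequalizer in $\mathcal M$. By right exactness, $q^{\otimes n}$ is the joint coequalizer of the $n$ pairs that apply $f,g$ in one slot and $\mathrm{id}_B$ in the others. Each pair is obtained from $(f^{\otimes n},g^{\otimes n})$ by inserting the section in the other slots. So $q^{\otimes n}$ is the coequalizer of $f^{\otimes n}$ and $g^{\otimes n}$.

Every structure map $B^k\to B^l$ therefore descends to a map $C^k\to C^l$. The bialgebra axioms and the universal property in $\mathcal A$ follow by cancelling the epimorphisms $q^{\otimes n}$.

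### Step 2. Construction of $\Lambda$ and $\chi$

For $X=(V,\mu)\in\mathcal B_1$, define
$$b_X=\mu\circ b_{RTV}\circ(\eta^{(0)}_V\otimes\eta^{(0)}_V):V^2\to V.$$
By naturality, morphisms of $\mathcal B_1$ preserve this operation.

If $X=P_1A$, then $\mu$ underlies the Lie morphism $R\varepsilon^{(0)}_A$, and $\mu\eta^{(0)}_V=\mathrm{id}$. So $b_X$ is the bracket of $RA$.

For general $X$, the map $\mu:P_1TV\to X$ is a morphism of $\mathcal B_1$ and a split epimorphism in $\mathcal M$. It preserves $c$ and the bracket, and its tensor powers are epic. Hence $(V,b_X)$ inherits the Lie algebra axioms from $RTV$.

We obtain a functor $\Lambda_1:\mathcal B_1\to\mathcal L$ with $\Lambda_1P_1=R$ and $H\Lambda_1=G_1$. It is faithful and conservative because $G_1$ is. Let $\chi_1:U\Lambda_1\to T_1$ be the transpose of $\Lambda_1\eta^{(1)}:\Lambda_1\to RT_1$, so that
$$R\chi_1\circ\eta\Lambda_1=\Lambda_1\eta^{(1)}. \tag{5}$$
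Applying $H$ and transposing along $T\dashv P$ gives $\chi_1\circ p\Lambda_1=\pi_1$. Then $\Lambda=\Lambda_1G_2$ and $\chi=\chi_1G_2$ satisfy the three required identities.

### Step 3. If $\eta R$ is invertible, so is $\chi_1$

We first show that a Lie morphism $g:RTV\to RA$ is determined by its restriction $g|_V=Hg\circ\eta^{(0)}_V$.

Let $s:TV\to URTV$ be the bialgebra morphism extending $\eta_{RTV}|_V$. If $\hat g:URTV\to A$ is the transpose of $g$, then $\hat gs$ is the bialgebra morphism extending $g|_V$. Taking $g=\mathrm{id}$ gives $\varepsilon_{TV}s=\mathrm{id}$. Now $R\varepsilon_{TV}=\eta_{RTV}^{-1}$ is invertible, so $R(s\varepsilon_{TV})=\mathrm{id}$. Thus $s\varepsilon_{TV}$ has the same transpose as the identity, and $s$ is invertible. So $g|_V$ determines $\hat g$, and hence $g$.

Now let $X=(V,\mu)$ and $P_1A=(PA,\nu)$, and let $f:\Lambda_1X\to RA$ be a Lie morphism. By Step 2, both $f\mu$ and $\nu\circ PTf$ are Lie morphisms $RTV\to RA$. Both restrict to $f$ on $V$, so they are equal. This says that $f$ is a morphism $X\to P_1A$. Therefore
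$$\mathcal A(T_1X,A)\cong\mathcal B_1(X,P_1A)\xrightarrow{\ \Lambda_1\ }\mathcal L(\Lambda_1X,RA)\cong\mathcal A(U\Lambda_1X,A)$$
is bijective. By (5), this map is precomposition with $\chi_1$. The Yoneda lemma shows that $\chi_1$ is invertible.

### Step 4. Conclusion

Assume that $\eta\Lambda$ is invertible.

**(a)** The transformation $\eta R=\eta\Lambda P_2$ is invertible. By Step 3, so are $\chi_1$ and $\chi$.

**(b), (c)** By (5) and conservativity of $\Lambda_1$, the transformation $\eta^{(1)}G_2$ is invertible. Hence so is $\eta^{(1)}P_1=\eta^{(1)}G_2P_2$.

The structure map of any $Y\in\mathcal B_2$ must be the inverse of $\eta^{(1)}_{G_2Y}$. By naturality of $\eta^{(1)}$, the functor $G_2$ is fully faithful. Thus
$$\mathcal B_2(Y,P_2A)\cong\mathcal B_1(G_2Y,P_1A)\cong\mathcal A(T_1G_2Y,A).$$
So we can take $T_2=T_1G_2$, with $G_2\eta^{(2)}=\eta^{(1)}G_2$. Then $\pi_2=\mathrm{id}$ and $\eta^{(2)}$ is invertible.

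**(d)** Precompose (5) with $G_2$.

**(e)** By (d), $\Lambda\kappa\circ\eta\Lambda=\mathrm{id}$, which is one triangle identity. It gives $\Lambda\kappa P_2=(\eta R)^{-1}=R\varepsilon$, and so
$$\Lambda(\kappa P_2U\circ P_2U\eta)=R(\varepsilon U\circ U\eta)=\mathrm{id}.$$
Since $\Lambda$ is faithful, the other triangle identity follows. The remaining assertions hold because $\kappa$ and $\chi$ are invertible.

**(f)** By (a), Remark 5 and Theorem 2, $\eta$ is invertible. By (5), so is $\eta^{(1)}$. Hence $T_1$ is fully faithful and $G_2$ is an isomorphism. By (e), $\Lambda_1$ is an equivalence.

Finally, for $V=(\mathbf 1,-\mathrm{id})$ we have $\delta\alpha_2=(\alpha_1\otimes\alpha_1)(1+c)=0$ in $TV$. If $\mathcal M\ne0$, then $\alpha_2$ does not factor through $\alpha_1$. So $\eta^{(0)}_V$ is not invertible and the length is not zero. ∎

**Remark 7.** Suppose $\mathcal M$ is symmetric monoidal. All our constructions preserve the condition that $c$ is the ambient symmetry. The same proof then applies to ordinary Lie algebras and bialgebras in $\mathcal M$, with $\mathcal B$ replaced by $\mathcal M$ and the final example omitted. For $\mathbb Q$-linear $\mathcal M$, this gives the numbered conclusions of [AM, Theorem 7.2], with length at most one. In particular, the question in [AGoM, §1], whether $T_1$ is fully faithful for vector spaces, has a positive answer in characteristic zero.

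## Appendix. The two adjunctions

The theorems presuppose the constructions of §2. The only difference from the classical case is that $\mathcal M$ need not be symmetric.

**Reduction to a symmetric category.** Let $V$ be a symmetric object. Its powers, with the crossings $c_{k,l}$ and the compatible morphisms, form a symmetric monoidal category mapping faithfully to $\mathcal M$. Such a category can be enlarged by any kernel, cokernel or countable coproduct of its morphisms and objects, computed in $\mathcal M$.

For example, let $K=\ker(f:X\to X')$. Since $K\otimes Y=\ker(f\otimes1)$ and $Y\otimes K=\ker(1\otimes f)$, the crossing $c_{X,Y}$ restricts to an isomorphism $c_{K,Y}$, natural in $Y$. By naturality with respect to $f$, the map $c_{K,X}$ restricts to $c_{K,K}$. Put $c_{Y,K}=c_{K,Y}^{-1}$, extend the crossings to tensor words by the hexagon rule, and take as morphisms those commuting with all crossings.

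All required identities are inherited from $X$, because tensor products of monomorphisms are monic. The same cancellation shows that the old morphisms, and their factorizations through $K$, commute with the crossings. Cokernels and countable coproducts are treated in the same way, by cancelling jointly epic families.

Thus each of $PA$, $TV$ and $UL$ lies in a symmetric monoidal category together with the data defining it, and the usual calculations apply.

**The structures.** Let $j:PA\to A$ be the inclusion. The bialgebra axiom gives $\delta m(j\otimes j)=(j\otimes j)(1+c)$. Since $(1+c)(1-c)=0$, the object $PA$ is closed under the commutator bracket of $A$. This defines $RA$.

On the free algebra $TV$, the coproduct and counit are the algebra maps that make $V$ primitive and kill $V$, respectively. The coalgebra axioms hold because they hold on $V$. By the preceding calculation, $\rho$ is primitive. So the coproduct and counit descend to $UL$.

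**The adjunctions.** A morphism $f:V\to PA$ in $\mathcal B$ extends uniquely to an algebra map $TV\to A$. This map preserves $c$, because $f$ does and $m,u$ are compatible with $c$. It preserves the coproduct and counit, because in each case the two composites are algebra maps that agree on $V$. Conversely, a bialgebra map sends $V$ into $PA$. Hence $T\dashv P$.

If $V$ is a Lie algebra, the extension kills $\rho$ exactly when $f$ preserves brackets. Hence $U\dashv R$.
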